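\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Uin}{U^{\mathrm{in}}}
\newcommand{\Uout}{U^{\mathrm{out}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

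\begin{document}

\title{A Calder\'on-type uniqueness theorem\\
for the unsteady Stokes system with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\
We study the problem of finding the viscosity of an incompressible fluid from boundary
measurements. We prove that, in every dimension $d\ge2$, the velocity-to-stress map of the
unsteady Stokes system on an arbitrarily small piece of the boundary determines both the fluid
domain and the viscosity. The viscosity may depend on space and time, and is only assumed to
be measurable and bounded between two positive constants. The same holds for the
Navier--Stokes system. The proof probes the fluid with parasitic solutions, which Higaki and
Sueur identified as an obstruction to Runge approximation by bounded flows.

\tableofcontents

\section{Introduction and statement of the main results}

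\subsection{Calder\'on-type problems and the unsteady Stokes system}

Calder\'on \cite{Cal80} asked whether a bounded conductivity inside a body is determined by
measurements of voltage and current on its boundary. In dimension $d\ge3$, uniqueness was
proved for smooth conductivities by Sylvester and Uhlmann \cite{SU87} and for Lipschitz ones by
Caro and Rogers \cite{CR16}. In the plane, Astala and P\"aiv\"arinta \cite{AP06} treated bounded
measurable conductivities. For measurements on an arbitrary open part of the boundary, the
linearized problem was solved by Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann
\cite{DKSU09}. For the heat equation with a time-dependent conductivity, see \cite{Fei24}.

The counterpart of this question for fluids is whether velocity and stress at the wall determine
the viscosity. For steady flows, sufficiently smooth viscosities and measurements on the whole
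boundary, the answer is positive. In dimension three this is due to Heck, Li and Wang
\cite{HLW07} and to Li and Wang \cite{LW07}, and in dimension two to Imanuvilov and Yamamoto
\cite{IY15} and to Lai, Uhlmann and Wang \cite{LUW15}; see \cite{Liu20} for the determination of
the viscosity at the boundary. For unsteady flows, the stability result of \cite{FDJN10} relies on
interior observations. When the viscosity is a known constant, an immersed obstacle can be
identified from boundary data \cite{ACFKO05}. As far as we know, uniqueness of the viscosity from
data on an arbitrary part of the boundary has remained open in dimension three, for steady and
for unsteady flows, even when the viscosity is smooth. We also know of no uniqueness result for
general bounded measurable viscosities.

We settle both questions for unsteady flows. Fix $d\ge2$ and $T>0$. We call $(\Omega,\mu)$ an
\emph{admissible pair} if $\Omega\subset\R^d$ is a bounded connected Lipschitz domain and
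$\mu\in L^\infty((0,T)\times\Omega)$ has a positive essential infimum. With $Du$ the symmetric part
of $\nabla u$, consider
\begin{equation}\tag{S}\label{S}
\left\{
\begin{array}{ll}
\partial_tu-\Div(2\mu Du)+\nabla p=0,\quad \Div u=0&\text{in }(0,T)\times\Omega,\\[2pt]
u=G&\text{on }(0,T)\times\partial\Omega,\\[2pt]
u=0&\text{at }t=0.
\end{array}\right.
\end{equation}
Let $\cU$ be an open ball which meets $\partial\Omega$, and put $\Gamma=\partial\Omega\cap\cU$. An
\emph{input} is a solenoidal field $G\in C^\infty([0,T]\times\R^d)$ supported in $(0,T]\times\cU$. A
\emph{test} is a solenoidal field $G'\in C^\infty([0,T]\times\R^d)$ supported in $[0,T)\times\cU$. For
each input, \eqref{S} has a unique finite energy solution $u$ (see Section \ref{sec.stokes}), and we set
\begin{equation}\label{DN}
\Lambda_{\Omega,\mu}(G,G')=\int_0^T\!\!\int_\Omega\big(-u\cdot\partial_tG'+2\mu Du:DG'\big)\dd x\dd t .
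\end{equation}
This number depends only on the values of $G$ and $G'$ on $\Gamma$. In the smooth case it equals
$\int_0^T\!\int_\Gamma(2\mu Du-pI)n\cdot G'$. Thus we stir the fluid on $\Gamma$ and measure the
stress on $\Gamma$, while the fluid sticks to the rest of the wall.

Our starting point is the Runge-type theorem of Higaki and Sueur \cite{HS24} for the Stokes system
with constant viscosity. They write a local solution as a solution with distributed forcing, sweep
the poles by duality and by unique continuation in space, and then expand in time frequencies and
spherical harmonics. They also show that the parasitic solutions of Serrin \cite{Ser62},
\begin{equation}\label{para}
u=c(t)\nabla F(x),\qquad p=-c'(t)F(x),\qquad \Delta F=0,
\end{equation}
cannot in general be approximated by bounded global solutions. Hence the Stokes system has local
solutions with no analogue for the heat equation.

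We use these solutions as probes. If $c(t)$ varies fast, inertia and pressure dominate friction, and
\eqref{para} is an approximate solution \emph{for every viscosity}. Formally, equality of the data
for $\mu_1$ and $\mu_2$ then gives $\iint(\mu_1-\mu_2)\,c^2\,|\nabla^2F|^2=0$, a relation which is
linear in the unknown. There are two obstacles.

(I) The flow \eqref{para} slips along the wall. The resulting boundary layer depends on the unknown
viscosity, and its contribution to the data is larger than the term we want to read. We therefore
take for $F$ multipoles of high degree, which are exponentially small at the wall, and we choose the
rate of variation of $c$ exponentially large in the degree.

(II) The multipoles must be centred inside the fluid, so the sources have to be swept there from
$\Gamma$. The sweeping in \cite{HS24} rests on unique continuation, which is not available for
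measurable coefficients. We prove that it holds up to an error smaller than every negative power of
the rate of variation, and this is enough.

\subsection{A uniqueness result for the Stokes system}

\begin{theorema}\label{thma}
Let $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$ be admissible pairs. Let $\cU$ be an open ball which
meets $\partial\Omega_1$ and satisfies $\Omega_1\cap\cU=\Omega_2\cap\cU$. Suppose that
\[
\Lambda_{\Omega_1,\mu_1}(G,G')=\Lambda_{\Omega_2,\mu_2}(G,G')
\]
for all inputs $G$ and all tests $G'$. Then $\Omega_1=\Omega_2$, and $\mu_1=\mu_2$ almost everywhere
in $(0,T)\times\Omega_1$.
\end{theorema}

Section \ref{sec.A} contains the proof.

\begin{remark}
\begin{enumerate}[(i)]
\item The ball $\cU$ and the time $T$ may be arbitrarily small, and the viscosities are not assumed to
agree near $\Gamma$. The boundary may be disconnected, so fixed obstacles in the fluid are recovered
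as well.
\item The hypotheses are closer to those of the fractional Calder\'on problem \cite{GSU20} than to
those of the classical one. Here the nonlocal effect comes from the pressure.
\item Inputs which vary in time are essential to the proof. We do not settle the problem for steady
measurements on $\Gamma$.
\end{enumerate}
\end{remark}

\subsection{A uniqueness result for the Navier--Stokes system}

Now add the term $u\cdot\nabla u$ to the first equation of \eqref{S}. Let $H(\Omega)$ and $V(\Omega)$
be the usual spaces of solenoidal fields, recalled in Section \ref{sec.stokes}. For a field $u$ put
\[
\mathcal R(u;\varphi)=\int_0^T\!\!\int_\Omega
\big(-u\cdot\partial_t\varphi+(u\cdot\nabla u)\cdot\varphi+2\mu Du:D\varphi\big)\dd x\dd t .
\]
A \emph{Leray--Hopf solution with input $G$} is a field $u=G+w$, with
$w\in L^\infty(0,T;H(\Omega))\cap L^2(0,T;V(\Omega))$, such that $\mathcal R(u;\varphi)=0$ for all
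solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega)$ and, for almost every $t$,
\begin{equation}\label{energy.NS}
\frac12\int_\Omega|w(t)|^2+\int_0^t\!\!\int_\Omega2\mu Du:Dw
\le-\int_0^t\!\!\int_\Omega(\partial_tG+u\cdot\nabla G)\cdot w .
\end{equation}
The Galerkin method provides such solutions, and we do not need them to be unique. The measured
stress is the functional $G'\mapsto\mathcal R(u;G')$ on tests.

\begin{theorema}\label{thmb}
Let $(\Omega_1,\mu_1)$, $(\Omega_2,\mu_2)$ and $\cU$ be as in the first two sentences of Theorem
\ref{thma}. Suppose that for every input $G$ there are Leray--Hopf solutions for the two pairs which
have input $G$ and the same measured stress. Then $\Omega_1=\Omega_2$ and $\mu_1=\mu_2$ almost
everywhere.
\end{theorema}

Here is the plan. Section \ref{sec.prelim} collects the tools on the Stokes operator, multipoles and
polynomial approximation. Theorem \ref{thma} is proved in Section \ref{sec.A}, which ends with a
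discussion of the method. Theorem \ref{thmb} is deduced from it in Section \ref{sec.B}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}

\begin{itemize}
\item $B_r(x)$ is the open ball of centre $x$ and radius $r$, and $B_r=B_r(0)$.
\item $(\nabla v)_{ij}=\partial_jv_i$, $\curl v=\nabla v-(\nabla v)^\top$ and
$(\Div Z)_i=\sum_j\partial_jZ_{ij}$. The divergence of an antisymmetric matrix field is solenoidal,
and $\Div\curl v=\Delta v-\nabla\Div v$.
\item $\|\cdot\|_X$ is the norm of $L^2((0,T)\times X)$, and $\|\cdot\|=\|\cdot\|_{\R^d}$. We write
$L^2H^s$ for $L^2(0,T;H^s(\R^d))$.
\item The parameter $\sigma$ is large. A quantity is \emph{negligible} if it is $O(\sigma^{-n})$ for
every $n$ as $\sigma\to\infty$. The constants in $\lesssim$ never depend on $\sigma$, nor on the
parameters $\tau,l,m,N$ introduced below.
\item $Jf(t)=\int_0^te^{-\sigma(t-s)}f(s)\dd s$ is the inverse of $\partial_t+\sigma$ with zero initial
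value. Its norm on $L^2(0,T)$ is at most $1/\sigma$.
\end{itemize}

\subsection{The damped Stokes system}\label{sec.stokes}

For an open set $X\subset\R^d$, let $\cD(X)$ be the space of smooth solenoidal fields with compact
support in $X$. Let $H(X)$ and $V(X)$ be its closures in $L^2(\R^d)$ and $H^1(\R^d)$. Let $P_X$ be
the orthogonal projection of $L^2(\R^d)$ onto $H(X)$, and let $P_0=P_{\R^d}$. Put
\[
a_\mu(u,v)=\int_X2\mu Du:Dv,\qquad
\cW(X)=\{w\in L^2(0,T;V(X)):\ \partial_tw\in L^2(0,T;V(X)'),\ w(0)=0\}.
\]
Let $\mu$ be measurable and bounded between two positive constants. For $w\in V(X)$ we have
$2\int|Dw|^2=\int|\nabla w|^2$. Hence, by Lions' theorem \cite[Chapter 3]{LM72}, for $\sigma\ge0$ and
$f\in L^2(0,T;V(X)')$ there is a unique $w=S^\sigma f\in\cW(X)$, depending continuously on $f$, with
\[
\langle\partial_tw,\varphi\rangle+\sigma(w,\varphi)+a_\mu(w,\varphi)=\langle f,\varphi\rangle
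\quad\text{for all }\varphi\in V(X)\text{ and almost every }t .
\]
Note that $S^\sigma f=e^{-\sigma t}S^0(e^{\sigma t}f)$. The solution of \eqref{S} is by definition
$u=G-S^0(\partial_tG-\Div(2\mu DG))$, with $X=\Omega$. The adjoint $(S^\sigma)^*$ solves the backward
problem, with $-\partial_t$ in place of $\partial_t$ and zero value at $t=T$. By reversing time, each
statement on $S^\sigma$ gives one on $(S^\sigma)^*$.

\begin{lemma}\label{lem.energy}
Let $f_0,f_1\in L^2((0,T)\times X)$ be a vector field and a matrix field.
\begin{enumerate}[(1)]
\item If $\sigma\ge1$ and $w=S^\sigma(f_0+\Div f_1)$, then
$\sigma^{1/2}\|w\|+\|\nabla w\|\lesssim\sigma^{-1/2}\|f_0\|_X+\|f_1\|_X$.
\item $\|\nabla S^\sigma\Div f_1\|\to0$ as $\sigma\to\infty$.
\item If $c\in C_c^\infty(0,T)$ and $\varphi\in L^2(\R^d)$, then
$\|\sigma S^\sigma(c\varphi)-cP_X\varphi\|\to0$ as $\sigma\to\infty$.
\end{enumerate}
\end{lemma}

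\begin{proof}
Testing with $w$ gives (1). By (1), it suffices to prove (2) for smooth compactly supported $f_1$,
and then (1) applies with $f_0=\Div f_1$. Since $S^\sigma(c\varphi)=S^\sigma(cP_X\varphi)$, it likewise
suffices to prove (3) for $\varphi\in\cD(X)$. In that case
$c\varphi-\sigma S^\sigma(c\varphi)=S^\sigma(c'\varphi-\Div(2\mu cD\varphi))$, and (1) applies again.
\end{proof}

\subsection{Spherical harmonics and multipoles}

Write $\hat x=x/|x|$. The space of spherical harmonics of degree $l\ge1$ has dimension
$n_l\lesssim l^{d-2}$. By the addition theorem \cite{Mul66} it has a real basis
$(Y_{lm})_{1\le m\le n_l}$ such that
\[
\sum_mY_{lm}(\hat x)Y_{lm}(\hat y)=\mathsf P_l(\hat x\cdot\hat y).
\]
Here $\mathsf P_l$ is the polynomial solution of
$(1-s^2)\mathsf P''-(d-1)s\mathsf P'+l(l+d-2)\mathsf P=0$ with $\mathsf P_l(1)=1$. The multipoles
\[
F_{lm}(x)=|x|^{2-d-l}Y_{lm}(\hat x)
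\]
are harmonic in $\R^d\setminus\{0\}$.

\begin{lemma}\label{lem.multi}
The following statements are valid for $x\neq0$.
\begin{enumerate}[(1)]
\item $|\nabla^kF_{lm}(x)|\le C_k\,l^k|x|^{2-d-l-k}$ for every $k\ge0$.
\item The antisymmetric field $(\Psi_{lm})_{ij}=l^{-1}(x_i\partial_jF_{lm}-x_j\partial_iF_{lm})$ satisfies
$\Div\Psi_{lm}=\nabla F_{lm}$.
\item There are smooth tensor fields $\Theta_0,\dots,\Theta_8$ on the unit sphere, independent of $l$,
such that
\[
\sum_m\nabla^2F_{lm}\otimes\nabla^2F_{lm}=|x|^{-2d-2l}\sum_{k=0}^8l^k\,\Theta_k(\hat x).
\]
\item $\sum_m|\nabla^2F_{lm}|^2=\frac14\Delta^2\big(|x|^{4-2d-2l}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|Y_{lm}|\le1$, (1) follows from interior estimates on $B_{|x|/(2l)}(x)$. Euler's identity for
$\partial_iF_{lm}$, which is homogeneous of degree $1-d-l$, gives (2). Differentiating the equation of
$\mathsf P_l$ at $s=1$ gives
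\[
(d-1+2k)\,\mathsf P_l^{(k+1)}(1)=\big(l(l+d-2)-k(k+d-2)\big)\mathsf P_l^{(k)}(1),
\]
so $\mathsf P_l^{(k)}(1)$ is a polynomial in $l$ of degree $2k$. We obtain (3) by applying
$\nabla_x^2\nabla_y^2$ to $(|x||y|)^{2-d-l}\mathsf P_l(\hat x\cdot\hat y)$ and setting $y=x$. Finally,
$\Delta^2(F^2)=4|\nabla^2F|^2$ for harmonic $F$, which gives (4).
\end{proof}

We also need the simplest Carleman inequality.

\begin{lemma}\label{lem.Carleman}
If $\tau-d/2\in\Z+1/2$ and $v\in C_c^\infty(\R^d\setminus\{0\})$, then
$\big\||x|^{-\tau}v\big\|_{L^2}\le4\big\||x|^{2-\tau}\Delta v\big\|_{L^2}$.
\end{lemma}

\begin{proof}
Put $\beta=\tau-d/2$, $|x|=e^s$ and $v=e^{\beta s}\tilde v$. The left side is the norm of $\tilde v$ in
$L^2(\R\times\mathbb S^{d-1})$. On spherical harmonics of degree $l\ge0$, the operator
$e^{-\beta s}|x|^2\Delta e^{\beta s}$ acts as $(\partial_s+\beta-l)(\partial_s+\beta+l+d-2)$. Its Fourier
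symbol in $s$ has modulus at least $1/4$.
\end{proof}

\subsection{Bernstein polynomials and spherical means}

\begin{lemma}\label{lem.Bernstein}
Let $\psi\in C^\infty([0,1])$ vanish on $[0,1/64]$. There are polynomials
\[
b_N(s)=\sum_{N/64\le l\le N}\alpha_ls^l,\qquad \sum_l|\alpha_l|\le3^N\sup|\psi|,
\]
with $\alpha_l$ depending on $N$, such that $b_N\to\psi$ in $C^k([0,1])$ for every $k$.
\end{lemma}

\begin{proof}
Take $b_N(s)=\sum_j\psi(j/N)\binom Njs^j(1-s)^{N-j}$. The Bernstein polynomials of a $C^k$ function
converge to it in $C^k([0,1])$; see \cite[Section 6.3]{Dav63}. Only the indices $j\ge N/64$ occur, and
$\sum_j\binom Nj2^{N-j}=3^N$.
\end{proof}

The next proof is the moment argument from Helgason's support theorem \cite{Hel11}. Let $\mathcal H$
be the set of functions $h\in C^\infty(\R)$ which vanish in a neighbourhood of $[64,\infty)$.

\begin{lemma}\label{lem.means}
Let $\kappa\in L^\infty(B_9)$ vanish in $B_3$. Suppose that
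$\int\kappa(x)\,\Delta^2_x\big[h(|x-y|^2)\big]\dd x=0$ for all $y\in B_1$ and $h\in\mathcal H$. Then
$\kappa=0$ in $B_8$.
\end{lemma}

\begin{proof}
For a multi-index $\gamma$, the derivative $\partial_y^\gamma h(|x-y|^2)$ at $y=0$ equals
$(-2)^{|\gamma|}x^\gamma h^{(|\gamma|)}(|x|^2)$ plus terms $x^{\gamma'}\tilde h(|x|^2)$ with
$|\gamma'|<|\gamma|$ and $\tilde h\in\mathcal H$. Differentiation maps $\mathcal H$ onto itself. By
induction on $|\gamma|$, the distribution $\Delta^2\kappa$ annihilates $x^\gamma h(|x|^2)$ for all
$\gamma$ and all $h\in\mathcal H$. Since polynomials are dense in $C^4(\overline{B_8})$, we get
$\Delta^2\kappa=0$ in $B_8$. So $\kappa$ is real analytic in $B_8$, and it vanishes in $B_3$.
\end{proof}

\section{Proof of Theorem \ref{thma}}\label{sec.A}

Choose an open cylinder $\cC\subset\cU$, centred at a point of $\Gamma$, in which $\Omega_1$ and
$\Omega_2$ are the region below a Lipschitz graph. Put
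\[
\omega=\cC\setminus\overline{\Omega_1}=\cC\setminus\overline{\Omega_2},\qquad
\tOm_j=\Omega_j\cup\cC,
\]
and extend $\mu_j$ by $1$ outside $\Omega_j$. The open sets $\omega$, $\cC\cap\Omega_j$ and $\tOm_j$ are
nonempty and connected. We have
\begin{equation}\label{split}
\cD(\tOm_j)=\cD(\cC)+\cD(\Omega_j).
\end{equation}
Indeed, given $\varphi\in\cD(\tOm_j)$, take $\chi\in C_c^\infty(\cC)$ equal to $1$ near the compact set
$\supp\varphi\setminus\Omega_j$. The function $\Div(\chi\varphi)=\nabla\chi\cdot\varphi$ has mean zero
and compact support in the connected set $\cC\cap\Omega_j$. It is therefore $\Div z$ for some
$z\in C_c^\infty(\cC\cap\Omega_j)$; see \cite[Section III.3]{Gal11}. Then $\chi\varphi-z\in\cD(\cC)$ and
$(1-\chi)\varphi+z\in\cD(\Omega_j)$.

There are five steps. In Section \ref{sec.domain} we recover the domain from the leading term of the
data at large $\sigma$. In Section \ref{sec.forcing} we replace the inputs by forces supported in
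$\omega$. In Section \ref{sec.sweep} we sweep these forces through the region where the viscosities are
known to agree. In Section \ref{sec.parasitic} we describe the flows they generate in terms of
parasitic solutions. In Section \ref{sec.end} we sum over multipoles and show that the region of
agreement has no boundary inside the fluid.

\subsection{Recovery of the domain}\label{sec.domain}

We use singular solutions, in the manner of Isakov \cite{Isa88}.

\begin{lemma}
We have $\Omega_1=\Omega_2$.
\end{lemma}

\begin{proof}
Fix $G_0\in\cD(\cC)$ and $c\in C_c^\infty(0,T)$ with $\int c^2=1$. For the input $G=e^{\sigma t}cG_0$,
the solution of \eqref{S} in $\Omega_j$ is $e^{\sigma t}(cG_0+w)$, where
\[
w=-S^\sigma\big((\sigma c+c')G_0-\Div(2\mu_jcDG_0)\big).
\]
By Lemma \ref{lem.energy}, $\|w+cP_{\Omega_j}G_0\|\to0$ and $\|\nabla w\|\lesssim\sigma^{1/2}$. With the
test $G'=e^{-\sigma t}cG_0$, formula \eqref{DN} gives
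\[
\sigma^{-1}\Lambda_{\Omega_j,\mu_j}(G,G')\longrightarrow\int_{\Omega_j}|G_0-P_{\Omega_j}G_0|^2 .
\]
Since $\cC\setminus\Omega_1=\cC\setminus\Omega_2$, the distance from $G_0$ to $H(\Omega_j)$ in
$L^2(\R^d)$ does not depend on $j$.

Write $P_j=P_{\tOm_j}$. If $f\in L^2$ is supported in $\omega$, then by \eqref{split}
\[
\|P_jf\|_{L^2}^2=\sup_{\varphi\in\cD(\tOm_j)}\big(2(f,\varphi)-\|\varphi\|_{L^2}^2\big)
=\sup_{G_0\in\cD(\cC)}\big(2(f,G_0)-\dist(G_0,H(\Omega_j))^2\big),
\]
which does not depend on $j$. By polarization, $(P_1-P_2)f=0$ in $\omega$. Let $X$ be the component of
$\tOm_1\cap\tOm_2$ containing $\cC$. For every $f\in L^2$, the field $(P_1-P_2)f$ is solenoidal and
curl-free in $X$, hence real analytic there. So it vanishes in $X$ when $f$ is supported in $\omega$.
By symmetry of $P_1-P_2$, it vanishes in $\omega$, and then in $X$, when $f$ is supported in $X$. For
such $f$ it follows that
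\begin{equation}\label{dist}
\dist\big(P_0f,H(\tOm_j)\big)^2=\|P_0f\|_{L^2}^2-\|P_jf\|_{L^2}^2
\quad\text{does not depend on }j .
\end{equation}

Suppose that $X\neq\tOm_1$. Then there is $x_*\in\partial X\cap\tOm_1$, and $x_*\in\partial\tOm_2$. In
particular $x_*\notin\cC$, so $x_*\in\Omega_1$. As $\Omega_1\cap\cC\subset\Omega_2$, the sets $\tOm_2$
and $\Omega_2$ coincide near $x_*$. Hence the complement of $\tOm_2$ contains a truncated cone with
vertex $x_*$.

Let $y\in X$ tend to $x_*$. Take $f=\varrho e$, where $e$ is a fixed unit vector and
$\varrho\in C_c^\infty(X)$ is radial about $y$ with integral $1$. Let $\Phi$ be the fundamental solution
of $\Delta$. Then
\[
P_0f=\Div\Psi,\qquad \Psi_{ij}=e_i\,\partial_j\Phi*\varrho-e_j\,\partial_i\Phi*\varrho .
\]
Outside $\supp\varrho$ we have $\nabla\Phi*\varrho=\nabla\Phi(\cdot-y)$, and $|P_0f|$ is comparable to
$|x-y|^{-d}$. For $j=2$, the distance in \eqref{dist} is at least the $L^2$ norm of $P_0f$ on the cone,
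which tends to infinity by Fatou's lemma. For $j=1$, fix $\chi\in C_c^\infty(\tOm_1)$ equal to $1$ near
$x_*$. Since $\Div(\chi\Psi)\in\cD(\tOm_1)$, the distance is at most $\|\Div((1-\chi)\Psi)\|_{L^2}$,
which stays bounded. This contradicts \eqref{dist}.

Thus $\tOm_1\subset\tOm_2$, and by symmetry $\tOm_1=\tOm_2$. Since $\Omega_1$ and $\Omega_2$ also agree
in $\cC$, they are equal.
\end{proof}

\subsection{Passage to distributed forcing}\label{sec.forcing}

From now on we write $\Omega$ and $\tOm$ without index. Let $S_j^\sigma$ be the solution operator in
$\tOm$ with viscosity $\mu_j$. It is bounded from $L^2H^{-1}$ to $L^2H^1$, uniformly in $\sigma\ge1$.
The difference $w=S_2^\sigma f-S_1^\sigma f$ equals $-S_2^\sigma\Div(2(\mu_1-\mu_2)DS_1^\sigma f)$.
Therefore, for $f,g\in L^2H^{-1}$,
\begin{equation}\label{identity}
\int_0^T\big\langle g,(S_2^\sigma-S_1^\sigma)f\big\rangle\dd t
=\int_0^T\!\!\int_\Omega2(\mu_1-\mu_2)\,DS_1^\sigma f:D(S_2^\sigma)^*g\dd x\dd t .
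\end{equation}

\begin{lemma}\label{lem.forcing}
If $f\in L^2H^{-1}$ is supported in a compact subset of $\omega$, then $S_1^\sigma f=S_2^\sigma f$ in
$(0,T)\times\omega$ for all $\sigma\ge0$.
\end{lemma}

\begin{proof}
It suffices to take $\sigma=0$. In this proof all pairings are integrated over $(0,T)$, and
$b=a_{\mu_1}-a_{\mu_2}$. We first derive an identity of Alessandrini's type \cite{Ale88}. Let $u_j$
solve \eqref{S} with viscosity $\mu_j$ and input $G$, and put $w=u_1-u_2\in\cW(\Omega)$. Let $v=G'+z$
solve the homogeneous backward system in $\Omega$ with viscosity $\mu_2$, where
$z(T-\cdot)\in\cW(\Omega)$. Testing the equation of $v$ with $w$, and then that of $w$ with $z$, gives
\[
-(w,\partial_tG')+a_{\mu_2}(w,G')=-\langle\partial_tw,z\rangle-a_{\mu_2}(w,z)=b(u_1,z).
\]
Consequently
\begin{equation}\label{aless}
0=(\Lambda_{\Omega,\mu_1}-\Lambda_{\Omega,\mu_2})(G,G')
=-(w,\partial_tG')+a_{\mu_2}(w,G')+b(u_1,G')=b(u_1,v).
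\end{equation}

Now let $u=S_1^0f$. By translation and mollification in time, and by density of $\cD(\tOm)$ in
$V(\tOm)$, the field $u$ is the limit in $\cW(\tOm)$ of finite sums $u^k$ of products $c(t)\varphi(x)$.
Here $\varphi\in\cD(\tOm)$, and $c$ is smooth and vanishes near $0$. By \eqref{split}, $u^k$ is the sum
of an input $G^k$ and an element of $\cW(\Omega)$. Let $u_1^k$ solve \eqref{S} with viscosity $\mu_1$
and input $G^k$. Since $f$ annihilates $V(\Omega)$, the field $u_1^k-u^k$, which lies in $\cW(\Omega)$,
solves the Stokes system in $\Omega$ with the force
\[
\partial_t(u-u^k)-\Div\big(2\mu_1D(u-u^k)\big).
\]
This force tends to zero in $L^2(0,T;V(\Omega)')$. Hence $u_1^k\to u$ in $L^2(0,T;H^1(\Omega))$.

If $g$ is also supported in a compact subset of $\omega$, then in the same way $(S_2^0)^*g$ is a limit
of fields $v$ as above. By \eqref{aless} the right side of \eqref{identity} vanishes. As $g$ is
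arbitrary, the lemma follows.
\end{proof}

\subsection{Sweeping of the sources}\label{sec.sweep}

Let $X$ be open, and let $\mu$ be measurable and bounded between two positive constants. We call
$v\in L^2(0,T;H^1(X))$ a \emph{$\sigma$-solution in $X$} if
\begin{equation}\label{sigmasol}
\Div v=0,\qquad \curl\big(v-\Div JZ\big)=0\quad\text{in }X,\qquad\text{where }Z=2\mu Dv .
\end{equation}
This is the homogeneous damped Stokes system with zero initial value, integrated in time and with the
pressure eliminated. It shows that $v$ differs from a parasitic solution by a term which is
$O(1/\sigma)$ in a negative Sobolev norm. Splitting off the harmonic part, as in Wolf's local pressure
method \cite{Wol17}, gives a Caccioppoli inequality.

\begin{lemma}\label{lem.Cacc}
If $v$ is a $\sigma$-solution in $B'=B_{2r}(x)$, then
\[
\|\nabla v\|_{B_r(x)}^2\lesssim r^{-2}\|v\|_{B'}^2+r^{-1}\|v\|_{B'}\|\nabla v\|_{B'}
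+(\sigma r^2)^{-1}\|\nabla v\|_{B'}^2 .
\]
The constant depends only on $d$ and on the bounds for $\mu$.
\end{lemma}

\begin{proof}
By parabolic scaling we may take $x=0$ and $r=1$. Extend $Z$ by zero outside $B_2$ and put
\[
q=\Delta^{-1}\Div\Div Z,\qquad w=JP_0\Div Z=J\Div(Z-qI).
\]
Then $\|q\|\lesssim\|Z\|$ and $\|w\|_{L^2H^{-1}}\lesssim\sigma^{-1}\|Z\|$. By \eqref{sigmasol}, $v-w$ is
solenoidal and curl-free in $B_2$, hence harmonic. Interior estimates for harmonic functions give
\[
\|w\|_{B_{3/2}}+\|\nabla(v-w)\|_{B_{3/2}}\lesssim\|v\|_{B_2}+\sigma^{-1}\|Z\|=:\delta .
\]
Let $\chi\in C_c^\infty(B_{3/2})$ equal $1$ on $B_1$. The field $\chi w$ lies in $L^2H^1$, has its time
derivative in $L^2H^{-1}$, and vanishes at $t=0$. Therefore
\[
0\le\int_0^T\big\langle(\partial_t+\sigma)w,\chi^2w\big\rangle\dd t=-\iint(Z-qI):\nabla(\chi^2w).
\]
Since $\Div w=0$, this gives $\iint\chi^2Z:Dw\lesssim\|Z\|\,\delta$. Adding $\iint\chi^2Z:D(v-w)$, we
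obtain $\|\chi Dv\|^2\lesssim\|Z\|\,\delta$. Korn's inequality for $\chi v$ finishes the proof.
\end{proof}

The next lemma is our substitute for unique continuation.

\begin{lemma}\label{lem.UC}
Let $X$ be open and connected. For large $\sigma$, let $v=v_\sigma$ be a $\sigma$-solution in $X$ with
$\|v\|_X+\|\nabla v\|_X\lesssim1$. If $\|v\|_Y+\|\nabla v\|_Y$ is negligible for one ball $Y\subset X$,
then it is negligible for every $Y\Subset X$.
\end{lemma}

\begin{proof}
By a chain of balls, it suffices to pass from $B_a$ to $B_b$ when $a<b<b_0$ and $B_{b_0}\subset X$. Fix
$b_1\in(b,b_0)$ and consider the annuli
\[
A=\{a/4<|x|<b_0\},\qquad A'=\{a/2<|x|<b_1\}.
\]
Fix $n\ge1$, choose $\tau=n\log\sigma+O(1)$ as in Lemma \ref{lem.Carleman}, and put
$\varpi=|x|^{-\tau}$. The weight $\varpi$ varies by a bounded factor on subsets of $A$ of diameter
$O(1/\tau)$. Set
\[
I_0=\|\varpi v\|_A,\qquad I_1=\|\varpi\nabla v\|_A,\qquad
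\cE=\|\varpi v\|_{A\setminus A'}+\|\varpi\nabla v\|_{A\setminus A'} .
\]

Apply Lemma \ref{lem.Cacc} with $r=1/\tau$, multiply by $\varpi(x)^2$, and integrate over the centres
$x$ within distance $r$ of $A'$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
I_1^2\lesssim\cE^2+\tau^2I_0^2+\tau I_0I_1+\tau^2\sigma^{-1}I_1^2 .
\]
For large $\sigma$ this yields
\begin{equation}\label{I1}
I_1\lesssim\cE+\tau I_0 .
\end{equation}

Next let $v^\ep$ be a mollification of $v$ in space at the scale $\ep=\sigma^{-1/4}$, so that
$\ep\tau\le1$ for large $\sigma$. Fix $\chi\in C_c^\infty(A)$ equal to $1$ near $\overline{A'}$. By
\eqref{sigmasol}, $\Delta v=\Div\curl\Div JZ$, which contains three derivatives of $JZ$. Hence
\[
\|\varpi\chi\Delta v^\ep\|\lesssim\ep^{-3}\sigma^{-1}I_1,\qquad
\|\varpi(v-v^\ep)\|_{A'}\lesssim\ep I_1,\qquad
\|\varpi[\Delta,\chi]v^\ep\|\lesssim\cE .
\]
The last bound holds because the $\ep$-neighbourhood of $\supp\nabla\chi$ lies in $A\setminus A'$.
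Applying Lemma \ref{lem.Carleman} to $\chi v^\ep$ at each time, we get
\begin{equation}\label{I0}
I_0\lesssim\cE+\sigma^{-1/4}I_1 .
\end{equation}

Since $\tau\sigma^{-1/4}\to0$, \eqref{I1} and \eqref{I0} give $I_0+I_1\lesssim\tau\cE$. Let
$\eta=\|v\|_{B_a}+\|\nabla v\|_{B_a}$. Then $\cE\lesssim(4/a)^\tau\eta+b_1^{-\tau}$, and so
\[
\|v\|_{B_b}+\|\nabla v\|_{B_b}\lesssim\tau(4b/a)^\tau\eta+\tau(b/b_1)^\tau .
\]
The first term is negligible, since $(4b/a)^\tau$ is bounded by a power of $\sigma$. The second is
$O(\sigma^{-n\log(b_1/b)}\log\sigma)$, and $n$ is arbitrary.
\end{proof}

Consider the open set of points of $\tOm$ having a neighbourhood $Y$ such that $\mu_1=\mu_2$ almost
everywhere in $(0,T)\times Y$. Let $O$ be its connected component containing $\omega$. We have to
show that $O=\tOm$. The following lemma corresponds to the sweeping of poles in \cite{HS24}.

\begin{lemma}\label{lem.sweep}
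For all $\chi,\chi'\in C_c^\infty(O)$, the norm of $\chi(S_2^\sigma-S_1^\sigma)\chi'$ as an operator from
$L^2H^{-1}$ to $L^2H^1$ is negligible.
\end{lemma}

\begin{proof}
Put $L_\sigma=S_2^\sigma-S_1^\sigma$. For every $f\in L^2H^{-1}$, the field $L_\sigma f$ is a
$\sigma$-solution in $O$, since the two systems have the same force and the same viscosity there. The
same is true of $L_\sigma^*f$ after reversing time.

Let $\chi_0\in C_c^\infty(\omega)$ equal $1$ on some ball. For any family $(f_\sigma)$ bounded in
$L^2H^{-1}$, Lemma \ref{lem.forcing} shows that $L_\sigma(\chi_0f_\sigma)=0$ in $\omega$. By Lemma
\ref{lem.UC}, $\chi L_\sigma(\chi_0f_\sigma)$ is negligible in $L^2H^1$. Choosing $f_\sigma$ almost
extremal, we see that $\chi L_\sigma\chi_0$ has negligible norm, and so has its adjoint
$\chi_0L_\sigma^*\chi$. Thus, for any bounded family $(g_\sigma)$, the field $L_\sigma^*(\chi g_\sigma)$
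and its gradient are negligible on a ball in $\omega$. By Lemma \ref{lem.UC} again, they are negligible
near $\supp\chi'$. So $\chi'L_\sigma^*\chi$ has negligible norm, which is the assertion.
\end{proof}

\subsection{Parasitic solutions in a rough medium}\label{sec.parasitic}

If $\mu$ is only measurable, the strain of the true solution converges to that of the parasitic
solution at no definite rate. We isolate this slow convergence in finitely many correctors which do not
depend on the parasitic solution. The construction follows the two-scale expansions of homogenization
theory \cite{JKO94}. Fix an orthonormal basis $(E_k)$ of the symmetric $d\times d$ matrices.

\begin{lemma}\label{lem.para}
Fix $c\in C_c^\infty(0,T)$. There are matrix fields $K_k^\sigma$, converging to $c(t)E_k$ in
$L^2((0,T)\times\tOm)$ as $\sigma\to\infty$, with the following property. Let $U\in\cD(\tOm)$ be written
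as
\[
U=\nabla\phi+\Uin+\Uout,
\]
where $\phi$, $\Uin$ and $\Uout$ are smooth with compact support in $\tOm$. Put $\eta_k=DU:E_k$. Then,
for $\sigma\ge1$,
\begin{equation}\label{expansion}
\Big\|DS_1^\sigma\big((\sigma c+c')\Uin\big)-\sum_k\eta_kK_k^\sigma\Big\|_{\tOm}
\lesssim\sigma^{-1/2}\|U\|_{C^3}+\sigma^{1/2}\|\Uout\|_{L^2},
\end{equation}
with a constant independent of $U$ and of its decomposition. The same holds for
$(S_2^\sigma)^*((\sigma c-c')\Uin)$, with other fields $\widehat K_k^\sigma$ converging to $c(t)E_k$.
\end{lemma}

\begin{proof}
By time reversal it suffices to prove \eqref{expansion}. Write $\mu=\mu_1$. Using the solution operator
$S^\sigma$ of the whole space $\R^d$, define
\[
W_k=S^\sigma\Div(2\mu c\mathbf 1_{\tOm}E_k),\qquad
K_k^\sigma=c\mathbf 1_{\tOm}E_k+DW_k,\qquad Z_k=2\mu K_k^\sigma .
\]
The convergence of $K_k^\sigma$ follows from Lemma \ref{lem.energy}(2). Put
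\[
q_k=\Delta^{-1}\Div\Div Z_k,\qquad \Psi_k=J\Delta^{-1}\curl\Div Z_k .
\]
The field $\Psi_k$ is antisymmetric, and
\[
(\partial_t+\sigma)W_k=\Div(Z_k-q_kI),\qquad \Div\Psi_k=W_k,\qquad \Delta\Psi_k=\curl W_k .
\]
Lemma \ref{lem.energy}(1) and Plancherel's theorem give
\begin{equation}\label{correctors}
\begin{gathered}
\|Z_k\|+\|q_k\|+\|(\partial_t+\sigma)\Psi_k\|+\|\nabla^2\Psi_k\|\lesssim1,\\
\|W_k\|+\|\Psi_k\|+\|\nabla\Psi_k\|\lesssim\sigma^{-1/2}.
\end{gathered}
\end{equation}

Consider the approximate solution
\[
u_*=cU+\sum_k\Div(\eta_k\Psi_k)=cU+\sum_k\big(\eta_kW_k+\Psi_k\nabla\eta_k\big).
\]
It is solenoidal with compact support in $\tOm$, and it belongs to $\cW(\tOm)$. Its strain is
\[
Du_*=\sum_k\eta_kK_k^\sigma+\Xi,\qquad
\Xi=\sum_k\Big(\tfrac12(W_k\otimes\nabla\eta_k+\nabla\eta_k\otimes W_k)+D(\Psi_k\nabla\eta_k)\Big),
\]
and $\|\Xi\|\lesssim\sigma^{-1/2}\|U\|_{C^3}$ by \eqref{correctors}. From the equation of $W_k$,
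\[
\eta_k(\partial_t+\sigma)W_k=\Div(\eta_kZ_k)-\nabla(\eta_kq_k)+(q_kI-Z_k)\nabla\eta_k .
\]
Therefore, up to gradients of compactly supported $L^2$ functions, which annihilate $V(\tOm)$,
\[
(\partial_t+\sigma)u_*-\Div(2\mu Du_*)=(\sigma c+c')(\Uin+\Uout)+f_0-\Div(2\mu\Xi),
\]
where
\[
f_0=\sum_k\big(q_kI-Z_k+(\partial_t+\sigma)\Psi_k\big)\nabla\eta_k,\qquad \|f_0\|\lesssim\|U\|_{C^3}.
\]
Lemma \ref{lem.energy}(1), applied to $u_*-S_1^\sigma((\sigma c+c')\Uin)$, gives \eqref{expansion}.
\end{proof}

\subsection{Summation over multipoles and end of the proof}\label{sec.end}

Suppose that $O\neq\tOm$, and put $R=4^{512}$. Since $\tOm$ is connected, it contains a point of
$\partial O$. If $x_0\in O$ is close enough to this point and $\rho=\dist(x_0,\partial O)$, then
$B_{R\rho}(x_0)\subset\tOm$. After a translation and a parabolic rescaling, which preserve all the
statements above, we may assume that
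\begin{equation}\label{normal}
B_3\subset O,\qquad \dist(0,\partial O)=3,\qquad B_{3R}\subset\tOm .
\end{equation}
Fix $c\in C_c^\infty(0,T)$ and set
\[
\kappa(x)=\int_0^T(\mu_1-\mu_2)(t,x)\,c(t)^2\dd t .
\]

\begin{lemma}\label{lem.moment}
For all $y\in B_1$ and $h\in\mathcal H$ we have $\int\kappa(x)\,\Delta_x^2\big[h(|x-y|^2)\big]\dd x=0$.
\end{lemma}

\begin{proof}
In this proof we move the origin to $y$. Then $B_2\subset O$ and $\overline{B_{2R}}\subset\tOm$. The
function $\psi(s)=s^{2-d}h(1/s)$ vanishes for $s\le1/64$ and extends smoothly to $[0,1]$. It satisfies
\begin{equation}\label{psi}
h(|x|^2)=|x|^{4-2d}\psi(|x|^{-2})\qquad\text{for }|x|\ge1 .
\end{equation}
Let $b_N$ and $\alpha_l$ be given by Lemma \ref{lem.Bernstein}, and let $N\to\infty$ with
\[
M=4^N,\qquad \sigma=M^8,\qquad\text{so that}\qquad R^{-N/64}=M^{-8}.
\]

Fix $\chi\in C_c^\infty(\{1/2<|x|<2R\})$ equal to $1$ near $\{1\le|x|\le R\}$. For $N/64\le l\le N$ and
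$1\le m\le n_l$, put $U_{lm}=\Div(\chi\Psi_{lm})\in\cD(\tOm)$. By Lemma \ref{lem.multi}(2),
\[
U_{lm}=\nabla(\chi F_{lm})+(\Psi_{lm}-F_{lm}I)\nabla\chi .
\]
Write the last term as $\Uin_{lm}+\Uout_{lm}$, where $\Uin_{lm}$ is supported in $B_1$ and $\Uout_{lm}$
in $\{|x|>R\}$. Lemmas \ref{lem.multi}(1) and \ref{lem.Bernstein} give, for large $N$,
\begin{equation}\label{sizes}
\sum_{l,m}|\alpha_l|\le M,\qquad
\|U_{lm}\|_{C^3}+\|\Uin_{lm}\|_{L^\infty}\le M,\qquad
\sup_{|x|\ge R}\big(|\nabla U_{lm}|+|\Uout_{lm}|\big)\le M^{-7}.
\end{equation}
Indeed, up to a constant times a power of $N$, the three quantities are bounded by $3^N$, $2^N$ and
$R^{-N/64}$ respectively.

Insert the forces $f=(\sigma c+c')\Uin_{lm}$ and $g=(\sigma c-c')\Uin_{lm}$ into \eqref{identity}. They
are supported in $\overline{B_1}\subset O$ and have size $O(\sigma M)$. By Lemma \ref{lem.sweep}, the
left side of \eqref{identity} is $O(M^{-2})$, uniformly in $l$ and $m$. On the right side we use Lemma
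\ref{lem.para}. By \eqref{sizes}, the error in \eqref{expansion} is $O(M^{-3})$ and the main term is
$O(M)$ in $L^2$. Hence, with $\eta_{lmk}=DU_{lm}:E_k$,
\[
\iint(\mu_1-\mu_2)\sum_{k,k'}\eta_{lmk}\,\eta_{lmk'}\;K_k^\sigma:\widehat K_{k'}^\sigma=O(M^{-2}).
\]
Multiply by $\alpha_l$ and sum over $l$ and $m$. Since $\mu_1=\mu_2$ in $B_2$, we obtain
\begin{equation}\label{summed}
\int_0^T\!\!\int_{\tOm\setminus B_1}(\mu_1-\mu_2)\sum_{k,k'}Q^N_{kk'}\;K_k^\sigma:\widehat K_{k'}^\sigma
=O(M^{-1}),\qquad
Q^N_{kk'}=\sum_{l,m}\alpha_l\,\eta_{lmk}\,\eta_{lmk'} .
\end{equation}

The coefficients $\alpha_l$ may be exponentially large, but the tensor $Q^N$ converges uniformly on
$\tOm\setminus B_1$. For $|x|\ge R$ it is $O(M^{-13})$ by \eqref{sizes}. For $1\le|x|\le R$ we have
$DU_{lm}=\nabla^2F_{lm}$. By Lemma \ref{lem.multi}(3), the $Q^N_{kk'}$ are then the components of
\[
|x|^{-2d}\sum_{i=0}^8\Theta_i(\hat x)\,\big((s\partial_s)^ib_N\big)(s),\qquad s=|x|^{-2}\in(0,1],
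\]
which converges uniformly by Lemma \ref{lem.Bernstein}. In the same region, Lemma \ref{lem.multi}(4) and
\eqref{psi} identify the limit of the trace:
\[
\sum_kQ^N_{kk}=\tfrac14\Delta^2\big(|x|^{4-2d}b_N(|x|^{-2})\big)
\longrightarrow\tfrac14\Delta^2\big[h(|x|^2)\big].
\]
Finally, $K_k^\sigma:\widehat K_{k'}^\sigma\to c^2\delta_{kk'}$ in $L^1((0,T)\times\tOm)$ by Lemma
\ref{lem.para}. Letting $N\to\infty$ in \eqref{summed} proves the lemma.
\end{proof}

By Lemmas \ref{lem.moment} and \ref{lem.means}, $\kappa=0$ in $B_8$. This holds for every
$c\in C_c^\infty(0,T)$, and by polarization the functions $c^2$ span $C_c^\infty(0,T)$. Hence
$\mu_1=\mu_2$ almost everywhere in $(0,T)\times B_8$. So $B_8\subset O$, which contradicts
\eqref{normal}. We conclude that $O=\tOm$, and Theorem \ref{thma} is proved. \qed

\subsection{Discussion of the role of the pressure}

\begin{itemize}
\item For the scalar equation $\partial_tu=\Div(\mu\nabla u)$, a source varying at rate $\sigma$ is
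screened within a distance of order $\sigma^{-1/2}$. For the Stokes system it is felt everywhere,
through a harmonic pressure which does not depend on $\mu$ at leading order. Lemmas \ref{lem.UC} and
\ref{lem.para} both rest on this fact. So the property which separates the Stokes system from the heat
equation in \cite{HS24} is what allows measurable coefficients here.
\item The scheme of proving uniqueness near the known region and then enlarging that region by Runge
approximation is classical; see \cite{KV85,DKSU09}. The local step in \cite{DKSU09} uses the
Segal--Bargmann transform for the linearized problem. In our setting it has to tolerate the errors in
\eqref{expansion}, which is why we use explicit sums of multipoles with controlled coefficients.
\item The density of the fluid is a known constant throughout. We prove no stability estimate, and we
have made no attempt to optimize $R$.
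\end{itemize}

\section{Proof of Theorem \ref{thmb}}\label{sec.B}

We linearize at rest, as is done for steady flows in \cite{LW07}.

\subsection{The limit of small inputs}

\begin{lemma}\label{lem.lin}
Let $(\Omega,\mu)$ be admissible and let $G$ be an input. For $0<\ep\le1$, let $u^\ep$ be any Leray--Hopf
solution with input $\ep G$. Then $\ep^{-1}\mathcal R(u^\ep;G')\to\Lambda_{\Omega,\mu}(G,G')$ as
$\ep\to0$, for every test $G'$.
\end{lemma}

\begin{proof}
Write $u^\ep=\ep G+w^\ep$. Inequality \eqref{energy.NS}, with $\ep G$ in place of $G$, gives for almost
every $t$
\[
\|w^\ep(t)\|_{L^2}^2+\int_0^t\|\nabla w^\ep\|_{L^2}^2\lesssim\ep^2+\int_0^t\|w^\ep\|_{L^2}^2 .
\]
By Gronwall's lemma, $w^\ep/\ep$ is bounded in $L^2(0,T;V(\Omega))$. Hence $u^\ep\cdot\nabla u^\ep$ is
$O(\ep^2)$ in $L^1((0,T)\times\Omega)$. If $w$ is a weak limit point of $w^\ep/\ep$, then $G+w$ satisfies
the weak form of \eqref{S} against all solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega)$. It follows
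that $w\in\cW(\Omega)$ and that $G+w$ is the unique solution $u$ of \eqref{S}. So $u^\ep/\ep$ converges
weakly to $u$ in $L^2(0,T;H^1(\Omega))$, and we may pass to the limit in $\ep^{-1}\mathcal R(u^\ep;G')$.
\end{proof}

\subsection{Reduction to the Stokes system}

Fix an input $G$. By assumption, for each $\ep\in(0,1]$ the two pairs admit Leray--Hopf solutions with
input $\ep G$ and the same measured stress. Lemma \ref{lem.lin} gives
$\Lambda_{\Omega_1,\mu_1}(G,G')=\Lambda_{\Omega_2,\mu_2}(G,G')$ for every test $G'$. Theorem \ref{thmb}
now follows from Theorem \ref{thma}. \qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{ACFKO05}
\small

\bibitem[ACFKO05]{ACFKO05} C.~Alvarez, C.~Conca, L.~Friz, O.~Kavian and J.~H. Ortega. Identification of
immersed obstacles via boundary measurements. \emph{Inverse Problems} 21, 2005.

\bibitem[Ale88]{Ale88} G.~Alessandrini. Stable determination of conductivity by boundary measurements.
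\emph{Appl. Anal.} 27, 1988.

\bibitem[AP06]{AP06} K.~Astala and L.~P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the
plane. \emph{Ann. of Math.} 163, 2006.

\bibitem[Cal80]{Cal80} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on
Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980.

\bibitem[CR16]{CR16} P.~Caro and K.~M. Rogers. Global uniqueness for the Calder\'on problem with
Lipschitz conductivities. \emph{Forum Math. Pi} 4, 2016.

\bibitem[Dav63]{Dav63} P.~J. Davis. \emph{Interpolation and Approximation}. Blaisdell, 1963.

\bibitem[DKSU09]{DKSU09} D.~Dos Santos Ferreira, C.~E. Kenig, J.~Sj\"ostrand and G.~Uhlmann. On the
linearized local Calder\'on problem. \emph{Math. Res. Lett.} 16, 2009.

\bibitem[FDJN10]{FDJN10} J.~Fan, M.~Di Cristo, Y.~Jiang and G.~Nakamura. Inverse viscosity problem for
the Navier--Stokes equation. \emph{J. Math. Anal. Appl.} 365, 2010.

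\bibitem[Fei24]{Fei24} A.~Feizmohammadi. An inverse boundary value problem for isotropic nonautonomous
heat flows. \emph{Math. Ann.} 388, 2024.

\bibitem[Gal11]{Gal11} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}. Second edition, Springer, 2011.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann. The Calder\'on problem for the fractional
Schr\"odinger equation. \emph{Anal. PDE} 13, 2020.

\bibitem[Hel11]{Hel11} S.~Helgason. \emph{Integral Geometry and Radon Transforms}. Springer, 2011.

\bibitem[HLW07]{HLW07} H.~Heck, X.~Li and J.-N. Wang. Identification of viscosity in an incompressible
fluid. \emph{Indiana Univ. Math. J.} 56, 2007.

\bibitem[HS24]{HS24} M.~Higaki and F.~Sueur. A Runge-type approximation theorem for the 3D unsteady
Stokes system. arXiv preprint, August 2024.

\bibitem[Isa88]{Isa88} V.~Isakov. On uniqueness of recovery of a discontinuous conductivity
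coefficient. \emph{Comm. Pure Appl. Math.} 41, 1988.

\bibitem[IY15]{IY15} O.~Yu. Imanuvilov and M.~Yamamoto. Global uniqueness in inverse boundary value
problems for the Navier--Stokes equations and Lam\'e system in two dimensions. \emph{Inverse Problems}
31, 2015.

\bibitem[JKO94]{JKO94} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of
Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem[KV85]{KV85} R.~V. Kohn and M.~Vogelius. Determining conductivity by boundary measurements II.
Interior results. \emph{Comm. Pure Appl. Math.} 38, 1985.

\bibitem[Liu20]{Liu20} G.~Liu. Determining the viscosity from the boundary information for
incompressible fluid. arXiv preprint, 2020.

\bibitem[LM72]{LM72} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and
Applications}, Vol.~I. Springer, 1972.

\bibitem[LUW15]{LUW15} R.-Y. Lai, G.~Uhlmann and J.-N. Wang. Inverse boundary value problem for the
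Stokes and the Navier--Stokes equations in the plane. \emph{Arch. Ration. Mech. Anal.} 215, 2015.

\bibitem[LW07]{LW07} X.~Li and J.-N. Wang. Determination of viscosity in the stationary Navier--Stokes
equations. \emph{J. Differential Equations} 242, 2007.

\bibitem[M\"ul66]{Mul66} C.~M\"uller. \emph{Spherical Harmonics}. Lecture Notes in Mathematics 17,
Springer, 1966.

\bibitem[Ser62]{Ser62} J.~Serrin. On the interior regularity of weak solutions of the Navier--Stokes
equations. \emph{Arch. Rational Mech. Anal.} 9, 1962.

\bibitem[SU87]{SU87} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary
value problem. \emph{Ann. of Math.} 125, 1987.

\bibitem[Wol17]{Wol17} J.~Wolf. On the local pressure of the Navier--Stokes equations and related
systems. \emph{Adv. Differential Equations} 22, 2017.

\end{thebibliography}

\end{document}
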